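# Gerbes and the structure of Segal's elliptic objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth unitary conformal field theories over a manifold, with a unique vacuum and no restriction on the rank. We show that such a theory carries a canonical connection which makes the conformal field theories at all points isomorphic. It also carries a canonical symmetric two-tensor, and a three-form satisfying the Green–Schwarz equation. Over a simply connected manifold, the connection determines the theory up to a unique sigma-model action, that is, up to a symmetric two-tensor and a gerbe with connection.

## Introduction

Bunke, Turner and Willerton [BTW] determined what a rank one, thin-invariant field theory over a manifold consists of. This paper asks the same question about the theories from which theirs descend, namely Segal's elliptic objects. We begin by recalling both notions.

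### Gerbes

A gerbe with connection on $X$ assigns a line to each loop in $X$ and a linear map to each surface in $X$. The main theorem of [BTW] is a converse: a rank one field theory whose holonomy is governed by a closed three-form comes from a unique gerbe. The construction of field theories from gerbes is developed further in [BW]. One dimension lower, smooth topological field theories over $X$ are vector bundles with connection [BP]. In all these results the state spaces are finite dimensional and no conformal structure appears.

### Elliptic objects

Segal [Se1] proposed that classes in the elliptic cohomology of $X$ should be represented by conformal field theories over $X$. Such an *elliptic object* assigns a Hilbert space to each loop in $X$ and an operator to each Riemann surface mapping to $X$. See [ST1, ST2, BE] for the subsequent development.

The constant maps to a point $x$ give an ordinary conformal field theory $T_x$, the *fibre* at $x$. For this reason an elliptic object is often described as a conformal field theory parametrised by $X$ [Ch]. Earlier work has concentrated on building examples from geometric data such as string structures [ST1, Bu]. We go in the opposite direction and recover geometric data from the axioms.

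### Outline of this paper

Throughout, $X$ is a connected manifold. Elliptic objects are smooth and unitary and have a unique vacuum (Definition 1.1). We assume no rationality and no Lagrangian, and we do not assume that a curvature form exists. The first result says that the fibre cannot vary.

**Theorem 2.3.** *The fibres of an elliptic object form a bundle with a canonical unitary connection $\nabla$, whose parallel transport maps are isomorphisms of conformal field theories. In particular, concordant conformal field theories are isomorphic.*

For example, the free boson with varying radius is not the family of fibres of any elliptic object.

Let $V^+$ and $V^-$ be the bundles of holomorphic and antiholomorphic currents. They carry bilinear forms $(\ ,\ )$ given by the two-point functions.

**Theorem 5.3.** *The curvature of $\nabla$ is the zero mode of a unique two-form $F^++F^-$ with values in $V^+\oplus V^-$. The elliptic object also determines a real symmetric two-tensor $g$ and a real three-form $H$, and*
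$$dH=\frac1{8\pi^2}\Big((F^+\wedge F^+)-(F^-\wedge F^-)\Big).$$

So the real form of the string condition is forced by the axioms. Our main theorem says that $\nabla$ determines everything else, up to a rank one factor. Write $\sigma(g,\mathcal G)$ for the exponentiated sigma-model action of a symmetric two-tensor $g$ and a gerbe with connection $\mathcal G$.

**Theorem 6.3.** *Let $X$ be simply connected. Let $E$ and $E'$ be elliptic objects with the same anomaly, and suppose given an isomorphism between their bundles of conformal field theories with connection. Then there is a unique pair $(g,\mathcal G)$, with $\mathcal G$ taken up to equivalence, such that this isomorphism extends to an isomorphism $E\otimes\sigma(g,\mathcal G)\cong E'$.*

**Theorem 6.4.** *Let $X$ be simply connected and let $T$ be a conformal field theory without currents. Then isomorphism classes of elliptic objects with fibre isomorphic to $T$ correspond bijectively to pairs $(g,\mathcal G)$.*

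Several of the ideas come from physics and the calculus of variations. The mechanism behind Theorem 2.3 is the Weyl anomaly of position dependent marginal couplings [Os, GHKSST]. Connections on families of state spaces were studied in [RSZ]. The equation for $dH$ is the anomaly cancellation condition of the heterotic sigma model [HW]. Grüter [Gr] showed that conformally invariant Lagrangians of quadratic growth consist of a metric and a two-form. The proof of Theorem 6.3 combines the Ward identities of current algebra with an iteration in the style of Ovsyannikov.

We do not prove that every solution of the equation for $dH$, subject to the expected integrality condition, arises from an elliptic object. For non-flat $\nabla$, therefore, we obtain uniqueness and a necessary condition, but not existence. Also, our surfaces carry no spin structures. The results do not bear directly on the present form of the Stolz–Teichner conjecture [ST2], which concerns supersymmetric Euclidean theories.

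The standard facts about currents that we use are collected in an appendix.

## 1 Basic definitions

### 1.1 Conformal $X$-surfaces

A *surface* is a compact Riemann surface whose boundary circles are analytically parametrised. Each circle is an input or an output according to its orientation. An *$X$-surface* is a surface $\Sigma$ with a smooth map $\varphi\colon\Sigma\to X$. As in [BTW], it is *collared* if $\varphi$ is constant in the radial direction near each boundary circle. The conjugate surface is $\overline\Sigma$ and the closed unit disc is $D$.

An *anomaly* assigns a complex line $\mathrm{Det}_\Sigma$ to each surface. The assignment is functorial for isomorphisms, smooth in families and compatible with conjugation, and it has associative isomorphisms for disjoint union and sewing. The usual examples are powers of the determinant line [Se2]. The anomaly does not involve the map to $X$, and this is essential for Theorem 2.3.

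### 1.2 Elliptic objects

**Definition 1.1.** An *elliptic object* $E$ over $X$ consists of the following data:

- a Hilbert space $\mathcal H_\gamma$ for each smooth loop $\gamma$ in $X$;
- unitary trivialisations of these spaces, called *charts*, over the sets of an open cover of the loop space;
- for each $X$-surface, a trace class operator $E(\Sigma,\varphi)$, its *amplitude*, from the tensor product of the input spaces to that of the output spaces. It depends linearly on an element of $\mathrm{Det}_\Sigma$, which we suppress.

The axioms are as follows.

1. *Sewing.* Amplitudes are invariant under isomorphism and multiplicative under disjoint union. If an $X$-surface is cut along an analytically parametrised circle, its amplitude is the partial trace of the amplitude of the cut surface.
2. *Unitarity.* $E(\overline\Sigma,\varphi)=E(\Sigma,\varphi)^*$.
3. *Smoothness.* The amplitudes of a smooth finite dimensional family of $X$-surfaces, read in any charts, are smooth in the Hilbert–Schmidt norm.
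4. *Non-degeneracy.* For each $\gamma$ and $0<r<1$, the cylinder $\{r\le|z|\le1\}$ with the map $z\mapsto\gamma(z/|z|)$ has injective amplitude.
5. *Unique vacuum.* If $\gamma$ is a constant loop $x$, then $\Omega_x=E(D,x)$ is non-zero and spans the eigenspace of this cylinder for the eigenvalue of largest modulus.

An *isomorphism* is a family of unitary maps $\mathcal H_\gamma\to\mathcal H'_\gamma$ intertwining the amplitudes of collared $X$-surfaces. A *conformal field theory* is an elliptic object over a point.

The collared $X$-surfaces, which include the closed ones, are the morphisms of the cobordism category. The others are admitted so that a surface can be cut anywhere. We do not ask changes of chart to be norm continuous, since loop group actions are not.

### 1.3 Conventions

Fix a non-zero element of $\mathrm{Det}_D$. When discs are removed from $\Sigma$, we use the element of the anomaly line induced from that of $\Sigma$. Sewing the discs back then introduces no scalar factor.

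For $f(w)=a+qw$ mapping $D$ into its interior, let $A_f=A_{a,q}$ be the amplitude of the annulus $D\setminus f(D^\circ)$ with the constant map $x$. Then $A_f\Omega=\Omega$ and $A_{f\circ f'}=A_fA_{f'}$. The operators $A_q=A_{0,q}$ are compact and injective, and $A_q^*=A_{\bar q}$. Hence $A_q=q^{L_0}\bar q^{\bar L_0}$, and $\mathcal H_x$ is the orthogonal sum of finite dimensional joint eigenspaces $\mathcal H_x^{h,\bar h}$.

The eigenvalues of $L=L_0+\bar L_0$ are called *weights*. They form a discrete set, and they are positive on $\Omega^\perp$. A *finite* vector is a finite sum of eigenvectors. We put $V^+=\mathcal H^{1,0}$ and $V^-=\mathcal H^{0,1}$.

**Lemma 1.2.** *If $u$ has weight $\Delta$, then $A_{a,q}u=A_qu+(\text{weights}>\Delta)$.*

*Proof.* Let $u'$ have weight $\Delta'$ and put $m(a)=\langle u',A_{a,q}u\rangle$. The identity $A_rA_{a,q}=A_{ra,q}A_r$ gives $m(a)=r^{\Delta-\Delta'}m(ra)$. Now let $r\to0$. ∎

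We write $\delta_vE$ for the derivative of an amplitude in the direction of a vector field $v$ along $\varphi$. We use charts when the boundary loops move, and coordinates on $X$ for higher derivatives. Axiom 3 says that amplitudes are smooth maps on a Fréchet manifold in the sense of [KM, Chapter I]. Their derivatives are therefore continuous multilinear maps, and the chain rule and Taylor's formula hold. Finally, $\partial=\partial/\partial z$, and $d^2z$ is Lebesgue measure.

### 1.4 Examples

A conformal field theory $T$ gives a *constant* elliptic object, which ignores the maps to $X$.

Let $\mathcal G$ be a gerbe with unitary connection and curvature $c$. Transgression and surface transport give a rank one elliptic object [Br, BTW, BW]. Let $g$ be a real symmetric two-tensor, not necessarily definite. Multiplying the amplitudes by $\exp(-\int_\Sigma g(\partial\varphi,\bar\partial\varphi)\,d^2z)$ defines $\sigma(g,\mathcal G)$. For $v$ supported in the interior of $\Sigma$,
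$$\delta_v\log\sigma(g,\mathcal G)=-\delta_v\int g(\partial\varphi,\bar\partial\varphi)\,d^2z+2\pi i\int\varphi^*\iota_vc. \tag{1}$$
The lines over constant loops are trivialised by the constant discs.

Every closed real three-form with integer periods is the curvature of a gerbe, and flat gerbes are classified by $\mathrm{Hom}(H_2(X),U(1))$ [Br].

## 2 Rigidity

**Proposition 2.1.** *If $v$ is compactly supported in an open subset of the interior of $\Sigma$ on which $\varphi$ is locally constant, then $\delta_vE(\Sigma,\varphi)=0$.*

*Proof.* By a partition of unity and sewing, it suffices to treat $(D,x)$ and $v=fe$, where $f\in C_c^\infty(D^\circ)$ is real and $e\in T_xX$.

For real functions $f,h$ on the sphere $S^2=D\cup\overline D$, put $B(f,h)=\delta_{fe}\delta_{he}E(S^2,x)$. If $h$ is the mirror image of $f$, unitarity gives
$$B(f,h)=\|\delta_{fe}E(D,x)\|^2 .$$
The Möbius group is perfect, so it acts trivially on $\mathrm{Det}_{S^2}$ and preserves $B$.

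Choose a stereographic coordinate $z$ with $\infty$ on the equator. By translation invariance, $B(f,h)=\langle K,f*\check h\rangle$ on $C_c^\infty(\mathbb C)$ for a distribution $K$, where $\check h(z)=h(-z)$. Invariance under rotations and dilations gives $\langle K,\psi(\lambda\,\cdot)\rangle=|\lambda|^2\langle K,\psi\rangle$ for $\lambda\in\mathbb C^\times$. In particular $K=k|z|^{-4}$ away from $0$, for some constant $k$.

Take $\lambda=2$ and $\psi=|z|^2\chi(z)$, where $\chi$ is a radially decreasing cut-off function equal to $1$ near $0$. We obtain
$$0=\big\langle K,|z|^2(\chi(z)-\chi(2z))\big\rangle=k\int\frac{\chi(z)-\chi(2z)}{|z|^2}\,d^2z .$$
The integral is positive, so $k=0$. Hence $B(f,h)=0$ when $f$ and $h$ have disjoint supports. ∎

In particular $\|\Omega_x\|^2=E(S^2,x)$ is constant. We normalise it to be $1$.

**Proposition 2.2.** *The spectrum of $L$ is independent of $x$, and its eigenspaces form smooth vector bundles $\mathcal H^\Delta$ on $X$. These have unique unitary connections $\nabla$ with the following property. Suppose that $\varphi_t$ maps a fixed neighbourhood of an input circle to a point $x_t$, and let $a_t\in\mathcal H^\Delta_{x_t}$ be smooth. Then*
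$$\frac d{dt}\Big|_{0}E(\Sigma,\varphi_t)a_t=\delta_vE(\Sigma,\varphi_0)\,a_0+E(\Sigma,\varphi_0)\,\nabla_ta,$$
*where $v$ is obtained from $\dot\varphi$ by cutting it off, within that neighbourhood, so that it vanishes near the circle. The adjoint statement holds for outputs.*

*Proof.* Up to a factor independent of $x$, the trace of $A_r$ is the amplitude of a torus. By Proposition 2.1 it is constant in $x$ for each $r\in(0,1)$. Hence the spectrum of $L$, with multiplicities, is constant. The spectral projections of $A_r$ are then smooth in each chart. Changes of chart are smooth on $\mathcal H^\Delta$, because $A_r$ is a scalar there and is smooth when its two ends are read in different charts.

Fix a chart and a tangent vector $e$. Let $\beta$ be a radial function on $\{r\le|z|\le1\}$ which is $0$ near the input and $1$ near the output. Put $K_r=\delta_{\beta e}A_r$. By Proposition 2.1 this is independent of $\beta$. By unitarity, the variation $(1-\beta)e$ gives $K_r^*$. We have
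$$K_{rs}=K_rA_s,\qquad \delta_eA_r=K_r+K_r^*,\qquad K_r^*A_s+A_rK_s=0 .$$
The last identity is Proposition 2.1 for a variation which equals $e$ near the middle circle and vanishes near both ends.

The first identity shows that $\Gamma=K_rA_r^{-1}$, defined on finite vectors, is independent of $r$. The third shows that $\Gamma$ is skew-symmetric.

For a section $a$ of $\mathcal H^\Delta$ put $\nabla_ea=\partial_ea-\Gamma a$. Let $b$ have weight $\Delta'\ne\Delta$. Differentiating $A_ra=r^\Delta a$ and using the second identity gives
$$(r^\Delta-r^{\Delta'})\langle b,\partial_ea\rangle=\langle b,(\delta_eA_r)a\rangle=(r^\Delta-r^{\Delta'})\langle b,\Gamma a\rangle .$$
Thus $\nabla_ea\in\mathcal H^\Delta$, and $\nabla$ is a unitary connection.

Skew-symmetry also gives $K_r^*a+A_r\partial_ea=A_r\nabla_ea$. Applied to a round collar of the circle, together with Proposition 2.1, this is the stated formula. The formula determines $\nabla$ because $A_r$ is injective. ∎

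We call the fibres $T_x$, together with the bundles $\mathcal H^\Delta$ and the connection $\nabla$, the *bundle of conformal field theories with connection* of $E$. An isomorphism of such bundles is a collection of unitary bundle maps preserving $\nabla$ and the amplitudes of constant maps. Two conformal field theories are *concordant* if they are fibres of one elliptic object over $\mathbb R$.

**Theorem 2.3.** *The parallel transport maps of $\nabla$ are isomorphisms of conformal field theories. In particular, concordant conformal field theories are isomorphic.*

*Proof.* Parallel transport along a path $x_t$ is unitary on each $\mathcal H^\Delta$, so it extends to the Hilbert spaces. Consider a matrix element of $E(\Sigma,x_t)$ between parallel finite vectors. By Proposition 2.2, its derivative is that of a variation supported in the interior of $\Sigma$. This vanishes by Proposition 2.1. ∎

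Consequently $V^\pm$ are vector bundles with connection, and their bilinear forms are parallel.

## 3 Currents in a background

We now insert currents at points where $\varphi$ is not constant. The idea is that a smooth map looks nearly constant after magnification. On each surface we use only coordinates from an atlas whose transition maps are Möbius transformations. Such an atlas exists by uniformisation.

Fix an $X$-surface $(\Sigma,\varphi)$ and an interior point $z$. Put $x=\varphi(z)$ and $\varphi_\varepsilon(w)=\varphi(z+\varepsilon w)$. For small $\varepsilon$, use a chart to identify the Hilbert space of the loop $\varphi_\varepsilon|_{S^1}$ with $\mathcal H_x$, by the identity when $\varepsilon=0$. Fix a compactly supported radial function $\chi$ equal to $1$ near $D$. We use two amplitudes.

- $R_\varepsilon$ is the amplitude of $\Sigma$ with the disc of radius $\varepsilon$ about $z$ removed. We regard it as a bounded map from $\mathcal H_x$ to the space of Hilbert–Schmidt operators containing $E(\Sigma,\varphi)$.
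- $\Lambda_\varepsilon\colon\mathcal H_x\to\mathbb C$ is the amplitude of $\{|w|\ge1\}\subset S^2$ with the map $\varphi_\varepsilon(\chi(w)w)$. It is smooth at $\varepsilon=0$, and $\Lambda_0=\langle\Omega,\cdot\rangle$.

**Lemma 3.1.** (i) *There is $\kappa>0$ such that $R_\varepsilon=E(\Sigma,\varphi)\langle\Omega,\cdot\rangle+O(\varepsilon^\kappa)$.*

(ii) *There is a linear map $J_z$, defined on the vectors of weight one, with the following property. Suppose that $s_\varepsilon\in\mathcal H_x$ is smooth in $\varepsilon\ge0$, that $s_0=u+(\text{weights}>1)$ with $u$ of weight one, and that $\Lambda_\varepsilon s_\varepsilon=b\varepsilon+O(\varepsilon^2)$. Then*
$$\lim_{\varepsilon\to0}\varepsilon^{-1}R_\varepsilon s_\varepsilon=J_z(u)+b\,E(\Sigma,\varphi).$$

*Both statements hold locally uniformly in $z$ and in any further smooth parameters.*

*Proof.* For $r\in[\frac14,\frac12]$ let $P_{\varepsilon,r}$ be the amplitude of $\{r\le|w|\le1\}$ with the map $\varphi_\varepsilon$. Then
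$$R_{r\varepsilon}=R_\varepsilon P_{\varepsilon,r},\qquad P_{\varepsilon,r}=r^L+O(\varepsilon),\qquad \Lambda_\varepsilon P_{\varepsilon,r}=\Lambda_{r\varepsilon}+O(\varepsilon^2). \tag{2}$$
For the last equation, note that the two sides are amplitudes of a disc with two families of maps. These families agree near the boundary and are constant at $\varepsilon=0$, so Proposition 2.1 applies.

By (2) we have $\|R_{\varepsilon/2}\|\le(1+C\varepsilon)\|R_\varepsilon\|$, so $R_\varepsilon$ is bounded. Let $\Delta_1$ be the least positive weight, and let $n(\varepsilon)$ be the norm of $R_\varepsilon$ on $\Omega^\perp$. Then $n(\varepsilon/2)\le2^{-\Delta_1}n(\varepsilon)+C\varepsilon$. Hence $n(\varepsilon)=O(\varepsilon^\kappa)$ for $\kappa<\min(1,\Delta_1)$. Also $R_\varepsilon E(D,\varphi_\varepsilon)=E(\Sigma,\varphi)$ and $E(D,\varphi_\varepsilon)=\Omega+O(\varepsilon)$. This proves (i).

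For $u$ with weights $\ge1$ put $\hat u_\varepsilon=u-\Lambda_\varepsilon(u)\Omega$, so that $\Lambda_\varepsilon\hat u_\varepsilon=O(\varepsilon^2)\|u\|$. Put $B_\varepsilon u=\varepsilon^{-1}R_\varepsilon\hat u_\varepsilon$. Then $B_{r\varepsilon}u-B_\varepsilon r^{L-1}u=R_\varepsilon t$, where
$$t=\varepsilon^{-1}\Big(r^{-1}P_{\varepsilon,r}\hat u_{r\varepsilon}-\widehat{(r^{L-1}u)}_\varepsilon\Big).$$
By (2), $t=O(1)\|u\|$ and $\Lambda_\varepsilon t=O(\varepsilon)\|u\|$. Hence $\langle\Omega,t\rangle=O(\varepsilon)\|u\|$. Part (i) now gives
$$B_{r\varepsilon}=B_\varepsilon r^{L-1}+O(\varepsilon^\kappa)$$
in operator norm, uniformly in $r$.

Every number in $(0,\frac12]$ is a product of such $r$. So $B_\varepsilon$ is Cauchy on the vectors of weight one, and we call its limit $J_z$. On weights $>1$ the operator $r^{L-1}$ is a strict contraction, so $B_\varepsilon\to0$ there.

Finally, $s_\varepsilon=\widehat{(s_0)}_\varepsilon+\varepsilon t_\varepsilon$ with $t_\varepsilon$ bounded and $\langle\Omega,t_\varepsilon\rangle\to b$. Applying (i) to $t_\varepsilon$ proves (ii). All the estimates are locally uniform in parameters. ∎

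There is a description of $J_z$ which does not use a chart. Fix a radial function $\beta$ with values in $[0,1]$, equal to $0$ for $|w|\le\frac13$ and to $1$ for $|w|\ge\frac12$.

**Definition 3.2.** Let $u\in V^\pm_x$. Replace $\varphi(z+\varepsilon w)$ by $\varphi(z+\varepsilon\beta(w)w)$, remove the disc $|w|<\frac14$, and insert $4u/\varepsilon$ at the new circle. The resulting amplitude is denoted $J^\varepsilon_z(u)$.

We have $J_z^\varepsilon(u)=\varepsilon^{-1}R_\varepsilon s_\varepsilon$ with $s_0=u$. Here $\Lambda_\varepsilon s_\varepsilon$ is a one-point function of $u$ on the sphere. It vanishes at $\varepsilon=0$, and its derivative vanishes by Proposition 2.1. Therefore $J^\varepsilon_z(u)\to J_z(u)$ locally uniformly. In particular $J$ is continuous in $z$ and in parameters.

Suppose instead that $J^\varepsilon$ is formed in another coordinate $z'$ of the atlas, with $q=dz/dz'$ and $|q|\le1$ at the point. The same argument applies, with $s_0=qu$ for $u\in V^+$ and $s_0=\bar qu$ for $u\in V^-$. So $J_z(u)\,dz$ is a well-defined one-form for $u\in V^+$, as is $J_z(u)\,d\bar z$ for $u\in V^-$. Where $\varphi$ is locally constant, $J$ is the ordinary current insertion.

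## 4 The variation formula

**Lemma 4.1.** *There are smooth tensors $F^\pm\colon TX\otimes TX\to V^\pm$ with the following property. For $\rho\in C_c^\infty(D^\circ)$, $e\in T_xX$, and $\ell(w)=wp+\bar w\bar p$ with $p\in T_xX\otimes\mathbb C$,*
$$\delta_\ell\delta_{\rho e}E(D,x)=-\frac1\pi\Big(\int\rho\Big)\big(F^+(e,\bar p)+F^-(e,p)\big)+(\text{weights}>1).$$

*Proof.* Write $\theta(\rho,\ell)$ for the left side, for any smooth $\ell$, and extend it complex linearly. By Proposition 2.1, $\theta(\rho,\ell)=0$ if $\ell$ is constant.

Let $f(w)=a+qw$ map $D$ into its interior. Cut along $f(S^1)$. Since the first variation vanishes at the constant map, the product rule gives
$$\theta(\rho\circ f^{-1},\ell)=A_f\,\theta(\rho,\ell\circ f).$$
This holds with any charts on the two circles, so $\theta$ is independent of the chart. The vanishing of the first variation also makes it independent of the coordinates on $X$.

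Take $\ell=\bar we'$ and write $\theta(\rho)=\theta(\rho,\ell)$. Then $\theta(\rho\circ f^{-1})=\bar qA_f\theta(\rho)$. Suppose that $\theta\neq0$, and let $\theta_0$ be its non-zero component of least weight. By Lemma 1.2,
$$\theta_0(\rho\circ f^{-1})=\bar qA_q\theta_0(\rho).$$
The right side does not involve $a$. So the distribution $\theta_0$ is constant near $0$, and by the same equation it is constant on $D^\circ$. Write $\theta_0(\rho)=(\int\rho)u$. Then $|q|^2u=\bar qA_qu$, which says that $u\in V^+$.

We define $F^+(e,e')=-\pi u$, and $F^+(e,e')=0$ if $\theta=0$. It is smooth, being a fixed multiple of the $V^+$-component of $\theta(\rho)$. The case $\ell=we'$ gives $F^-$. ∎

**Proposition 4.2.** *For $v$ compactly supported in the interior of $\Sigma$,*
$$\delta_vE(\Sigma,\varphi)=\int\Big[-\frac1\pi J_z\big(F^+(v,\bar\partial\varphi)+F^-(v,\partial\varphi)\big)+\mu(v)\,E(\Sigma,\varphi)\Big]d^2z .$$
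*In coordinates on $X$,*
$$\mu(v)=G(v,\partial\bar\partial\varphi)+C(v,\partial\varphi,\bar\partial\varphi),$$
*where $G$ and $C$ are multilinear forms depending only on the point of $X$, and depending on it smoothly. The tensors $F^\pm$ are antisymmetric.*

*Proof.* Work in coordinates, and consider the vector valued distribution $\rho\mapsto\delta_{\rho e}E(\Sigma,\varphi)$. Mollify it at scale $\varepsilon$, using a radial $\rho\in C_c^\infty(D^\circ)$ of integral $1$. The value at $z$ is $\varepsilon^{-1}R_\varepsilon s_\varepsilon$, where
$$s_\varepsilon=\varepsilon^{-1}\delta_{\rho e}E(D,\varphi_\varepsilon).$$
By Proposition 2.1 this is smooth at $\varepsilon=0$. Its value there is given by Lemma 4.1 with $p=\partial\varphi(z)$.

By Lemma 3.1 the mollifications converge locally uniformly to the stated integrand, where $\mu(e)$ is the coefficient of $\varepsilon^2$ in
$$\delta_{\rho e}E\big(S^2,\varphi(z+\varepsilon\chi(w)w)\big).$$
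By Taylor's formula, this coefficient is the sum of a term linear in the second derivatives of $\varphi$ at $z$ and a term quadratic in the first derivatives. It is invariant under rotation of $w$, so it has the stated form.

Apply the formula to $\varphi=x+tm$, divide by $t$, and let $t\to0$. This gives
$$\delta_m\delta_vE(\Sigma,x)=\int\Big[-\frac1\pi J_z\big(F^+(v,\bar\partial m)+F^-(v,\partial m)\big)+G(v,\partial\bar\partial m)E(\Sigma,x)\Big]d^2z. \tag{3}$$
For $\Sigma=D$, the $V^+$-component of (3) is $-\frac1\pi\int F^+(v,\bar\partial m)\,d^2z$. It must be symmetric in compactly supported $v$ and $m$, so $F^+$ is antisymmetric. The same argument applies to $F^-$. ∎

The expression $\mu$ is independent of the coordinates. Indeed the other terms in the formula are, and $E(S^2,\varphi)\ne0$ for $\varphi$ near a constant. After rescaling, every two-jet occurs in such a map.

**Proposition 4.3.** *For smooth sections $\xi$ of $\varphi^*V^+$ and $\eta$ of $\varphi^*V^-$, we have, as distributions,*
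$$\begin{aligned}\bar\partial\,J(\xi)&=J(\nabla_{\bar z}\xi)+\big(F^+(\partial\varphi,\bar\partial\varphi),\xi\big)E(\Sigma,\varphi),\\ \partial\,J(\eta)&=J(\nabla_{z}\eta)+\big(F^-(\bar\partial\varphi,\partial\varphi),\eta\big)E(\Sigma,\varphi).\end{aligned}$$

*Proof.* We prove the first equation; the second is its mirror image. It suffices to show that $\bar\partial J^\varepsilon(\xi)$ converges locally uniformly to the right side.

For $|a|<\frac14$, let $S(\varepsilon,a)\in\mathcal H_x$ be the amplitude of $D\setminus\{|w-a|<\frac14\}$ with the map $\varphi_\varepsilon\big(a+\beta(w-a)(w-a)\big)$, applied to $4\xi(z+\varepsilon a)$. Then $J^\varepsilon_{z+\varepsilon a}(\xi)=\varepsilon^{-1}R_\varepsilon S(\varepsilon,a)$. Hence
$$\bar\partial J_z^\varepsilon(\xi)=\varepsilon^{-1}R_\varepsilon s_\varepsilon,\qquad s_\varepsilon=\varepsilon^{-1}\bar\partial_aS(\varepsilon,0).$$
We compute $s_0$ and $b$ in order to apply Lemma 3.1.

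Write $Y(u,a)\in\mathcal H_x$ for the constant disc with the current $u$ inserted at $a$. It is holomorphic in $a$, and $Y(u,0)=u$. Since $S(0,a)=Y(\xi(z),a)$, the family $s_\varepsilon$ is smooth at $0$. By Propositions 2.1 and 2.2,
$$\partial_\varepsilon S(0,a)=Y(a\nabla_z\xi+\bar a\nabla_{\bar z}\xi,\,a)+W(a).$$
Here $W(a)$ comes from a variation which is supported near the unit circle and does not depend on $a$. So $W(a)$ is a fixed operator applied to a current insertion in a smaller disc, and it is holomorphic in $a$. Therefore $s_0=\nabla_{\bar z}\xi$.

Next, $\Lambda_\varepsilon S(\varepsilon,a)$ is a one-point function on the sphere for the map $\varphi_\varepsilon(a+M(w))$, where
$$M=\beta(w-a)\,(N-a),\qquad N=\chi(w)w .$$
This map differs from the constant $\varphi_\varepsilon(a)$ by $\varepsilon m+O(\varepsilon^2)$, where $m=M\partial\varphi+\bar M\bar\partial\varphi$, and the difference vanishes near the removed disc. The one-point function and its first variation vanish at every constant map. So (3) and the two-point functions (A3) give
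$$\Lambda_\varepsilon S(\varepsilon,a)=-\frac{\varepsilon^2}{2\pi}\big(F^+(\partial\varphi,\bar\partial\varphi),\xi\big)\,I(a)+O(\varepsilon^3),$$
where
$$I(a)=\int\frac{M\bar\partial\bar M-\bar M\bar\partial M}{(w-a)^2}\,d^2w .$$

On $D$ the integrand is $\beta(w-a)^2/(w-a)$. By rotational symmetry we may replace $\beta$ by $1$, so this part of the integral is $-\pi\bar a$. Outside $D$ we have $M=N-a$. The $\bar\partial_a$-derivative of this part at $a=0$ is $\int w^{-1}\bar\partial\chi\,d^2w=-\pi$. Thus $\bar\partial I(0)=-2\pi$, and $b=(F^+(\partial\varphi,\bar\partial\varphi),\xi)$. Lemma 3.1 finishes the proof. ∎

## 5 Curvature and the three-form

We write $u_0$ for the zero mode of a current $u\in V^+\oplus V^-$.

**Lemma 5.1.** *The curvature of $\nabla$ is $(F^++F^-)_0$.*

*Proof.* On a round annulus take radial functions $\beta_0,\beta_1,\beta_2$ which step from $0$ to $1$ in three disjoint bands, in this order from the input outwards. Fix a finite vector $u\in\mathcal H_x$. For $i=0,2$ let $M_i(s,t)$ be the $\mathcal H^\Delta$-component of the image of $u$ under the amplitude of the map
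$$x+s\beta_1e+t\beta_ie'.$$

By Propositions 2.1 and 2.2, $\nabla_tM_2=0$ along $t=0$, and $\nabla_sM_0=0$ along $s=0$. At the origin it follows that
$$\nabla_s\nabla_t(M_0-M_2)=[\nabla_s,\nabla_t]M_0 .$$
The section $M_0-M_2$ vanishes to first order there. So the left side is the $\mathcal H^\Delta$-component of the second variation (3), applied to $u$, with $m=\beta_1e$ and $v=(\beta_0-\beta_2)e'$.

Now $\beta_0-\beta_2=1$ on the support of $d\beta_1$. Moreover $\int\partial\bar\partial\beta_1\,d^2z=0$, and $\int z^{-n-1}\bar\partial\beta_1\,d^2z$ equals $\pi$ for $n=0$ and vanishes otherwise. By the mode expansion (A2), the second variation is $-(F^+(e',e)+F^-(e',e))_0A_ru$. The result follows from antisymmetry. ∎

**Lemma 5.2.** *A current $u\in V^+\oplus V^-$ with $u_0=0$ is zero.*

*Proof.* Write $u=u^++u^-$, and suppose that $(u^+,u')=1$ for some $u'\in V^+$. Consider the torus $\mathbb C/(\mathbb Z+is\mathbb Z)$ with a constant map, normalised so that its amplitude is $Z=\mathrm{Tr}\,e^{-2\pi sL}$. Insert $u'$ at the origin, and consider the closed one-form
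$$\omega=J_z(u^+)\,dz-J_z(u^-)\,d\bar z .$$
By (A2), (A3) and the residue theorem, $\omega=(Z\wp(z)+c_1)\,dz+c_2\,d\bar z$ for constants $c_1,c_2$.

Both periods of $\omega$ are insertions of $u_0$, so they vanish. Legendre's relation then gives $|c_2|=\pi Z/s$.

On the other hand, $-c_2$ is the two-point function of $u^-$ and $u'$, which is constant in both positions. Integrating the two currents over parallel horizontal circles shows that $c_2$ is a fixed multiple of $\mathrm{Tr}(u_0^-u'_0e^{-2\pi sL})$. Zero modes kill $\Omega$ and grow at most linearly with the weight. So this trace decays exponentially as $s\to\infty$, while $Z\to1$. This is a contradiction. Hence $u^+=0$, and similarly $u^-=0$. ∎

**Theorem 5.3.** *The curvature of $\nabla$ is the zero mode of a unique two-form $F^++F^-$ with values in $V^+\oplus V^-$. There are a unique real symmetric two-tensor $g$ and a unique real three-form $H$ such that*
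$$\int\mu(v)\,d^2z=-\delta_v\int g(\partial\varphi,\bar\partial\varphi)\,d^2z+2\pi i\int\varphi^*\iota_vH \tag{4}$$
*for compactly supported $v$. They satisfy*
$$dH=\frac1{8\pi^2}\Big((F^+\wedge F^+)-(F^-\wedge F^-)\Big).$$

*Proof.* The first statement follows from the two lemmas.

Take coordinates $y\in\mathbb R^n$ centred at $x$, and local frames for $V^\pm$. Let $\psi,v\in C_c^\infty(\mathbb C,\mathbb R^n)$, and put $Z(\varphi)=E(S^2,\varphi)$. Each Taylor coefficient in $t$ of $(\delta_v\log Z)(t\psi)$ is an exact one-form on the vector space of maps $\psi$. We compare this with Proposition 4.2 up to order $t^3$.

*The current terms.* Put $a=\frac12F^+_x(y,dy)$, $\alpha=\psi^*a$ and $k=\frac12F_x^+(v,\psi)$. Then
$$da=F_x^+,\qquad F_x^+(v,d\psi)=\delta_v\alpha+dk .$$
The restriction of $J/Z$ to $V^+$ is a $(1,0)$-form $j$ on $S^2$ with values in the dual bundle. By Proposition 4.3,
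$$(\bar\partial+O(t))\,j=t^2(\partial\alpha_{\bar z}-\bar\partial\alpha_z,\cdot)+O(t^3),$$
where $O(t)$ denotes an operator of order zero. The operator $\bar\partial$ is elliptic and injective on $(1,0)$-forms on $S^2$. Hence, in $L^2$,
$$j=t^2(\mathcal B\alpha_{\bar z}-\alpha_z,\cdot)+O(t^3),$$
where $\mathcal B=\partial\bar\partial^{-1}$ is the Beurling transform.

So the $V^+$-term of $\delta_v\log Z$ is $O(t^3)$, and its coefficient of $t^3$ is
$$-\frac1\pi\int\big(\delta_v\alpha_{\bar z}+\bar\partial k,\ \mathcal B\alpha_{\bar z}-\alpha_z\big)\,d^2z .$$
The operator $\mathcal B$ is symmetric for the bilinear pairing. Modulo the exact forms $\delta_v\int(\alpha_{\bar z},\mathcal B\alpha_{\bar z})$ and $\delta_v\int(\alpha_{\bar z},\alpha_z)$, integration by parts turns this coefficient into
$$\frac i{4\pi}\int(\alpha\wedge\delta_v\alpha)+\frac i{2\pi}\int(k,d\alpha)=-\frac i{4\pi}\int\psi^*\iota_v(a\wedge da).$$
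The $V^-$-term is the same with $a^-=\frac12F^-_x(y,dy)$ in place of $a$, and with the opposite sign.

*Order $t$.* The one-form $\int G_x(v,\partial\bar\partial\psi)\,d^2z$ is closed, so $G_x$ is symmetric. As the principal symbol of $\mu$, the form $G$ is a tensor. Put $g=G/2$. Subtracting the first term on the right of (4) from $\int\mu(v)\,d^2z$ leaves $\int\tilde C(v,\partial\varphi,\bar\partial\varphi)\,d^2z$ for a tensor $\tilde C$.

*Order $t^2$.* The one-form $\int\tilde C_x(v,\partial\psi,\bar\partial\psi)\,d^2z$ is closed. Hence
$$\int\big[\tilde C_x(v,\partial m,\bar\partial\psi)+\tilde C_x(v,\partial\psi,\bar\partial m)\big]d^2z$$
is symmetric in $v$ and $m$. The symbol of a formally symmetric first order operator is antisymmetric. So $\tilde C$ is antisymmetric in its first two arguments, and also in its first and third. Thus $H=\tilde C/4\pi$ is a three-form, and (4) holds.

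The tensors $g$ and $H$ can be read off from the quadratic and cubic terms of $\log Z$, so they are unique. They are real because reflecting the sphere conjugates $Z$.

*Order $t^3$.* Let $H^{(1)}$ be the linear Taylor term of $H$ at $x$, and put
$$\Theta=H^{(1)}-\frac1{8\pi^2}\big((a\wedge da)-(a^-\wedge da^-)\big).$$
We have shown that the one-form $v\mapsto\int\psi^*\iota_v\Theta$ is closed. Its exterior derivative is $(v,m)\mapsto\int\psi^*\iota_m\iota_vd\Theta$, up to sign. Hence $d\Theta=0$, which is the stated equation at $x$. ∎

By (1), tensoring $E$ with $\sigma(g_0,\mathcal G)$ adds $g_0$ to $g$ and adds the curvature of $\mathcal G$ to $H$. It does not change the bundle of conformal field theories with connection.

## 6 Elliptic objects and gerbes

### 6.1 Ward identities

A *capped $X$-surface* is a closed connected Riemann surface $S$, with a non-empty finite set of disjoint holomorphically embedded closed discs, and a map to $X$ which is constant near each disc. Its amplitude is that of the complement of the discs. We regard this as a bounded functional on the tensor product of the spaces $\mathcal H_{x_i}$, conjugated at the outputs.

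A *homotopy* of capped $X$-surfaces is a smooth family $\varphi_t$, $0\le t\le1$, each member of which is constant on a fixed neighbourhood of each disc. We identify the Hilbert spaces along a homotopy by parallel transport.

Any smooth homotopy between two capped maps on $S$ can be put in this form without changing its ends. To do so, precompose it with a map $S\to S$ which collapses a small neighbourhood of each disc and is the identity outside a slightly larger one.

**Lemma 6.1.** *For each homotopy there are linear maps $Q_t$ on the finite vectors, depending only on the homotopy and on the bundle of conformal field theories with connection, such that the amplitudes $\Phi_t$ satisfy*
$$\frac d{dt}\Phi_t(a)=\Phi_t(Q_ta)+\Big(\int_S\mu(\dot\varphi_t)\,d^2z\Big)\Phi_t(a). \tag{5}$$
*A uniformly bounded family of functionals which satisfies (5) and vanishes at $t=0$ vanishes for all $t$.*

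*Proof.* By Proposition 2.2 the derivative is given by Proposition 4.2. The cut-off is irrelevant, since the integrand vanishes where $\varphi_t$ is constant. We must rewrite the current terms.

The connection makes $\varphi_t^*V^+$ a holomorphic bundle on $S$. Let $p$ be the centre of one of the discs. By semicontinuity and compactness there is an integer $M\ge1$ such that
$$H^1\big(S,\varphi_t^*V^+\otimes\mathcal O(Mp)\big)=0\quad\text{for all }t.$$
We can therefore solve
$$\nabla_{\bar z}\xi_t=F^+(\dot\varphi_t,\bar\partial\varphi_t)$$
with $\xi_t$ smooth except for a pole of order at most $M$ at $p$. A continuous family of surjective elliptic operators has locally continuous right inverses. So we may take the $\xi_t$ uniformly bounded on compact subsets of $S\setminus\{p\}$.

On a slightly enlarged copy of the $i$th disc we have $\xi_t=\sum_{n\ge-M}\xi^{i,n}z^n$. The coefficients decay geometrically, uniformly in $t$.

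Integrate Proposition 4.3 over the complement of the discs. By Stokes' theorem and (A2), the current term $\int J(\nabla_{\bar z}\xi_t)\,d^2z$, evaluated on $a$, is a sum of two kinds of term. One is
$$-\Big(\int(F^+(\partial\varphi_t,\bar\partial\varphi_t),\xi_t)\,d^2z\Big)\Phi_t(a).$$
The others are fixed multiples of $\Phi_t\big(\sum_n(\xi^{i,n})_n\,a\big)$, with the modes acting on the $i$th factor. At an output the transposed modes appear, and they obey the same bounds. The $V^-$-term is treated in the same way on $\overline S$.

This defines $Q_t$. By Theorem 5.3 the forms $F^\pm$ are determined by $\nabla$, so $Q_t$ depends only on the stated data. By (A4), it maps vectors of total weight $\le N$ to vectors of total weight $\le N+M$, with norm at most $C(1+N)$.

Now let $\Phi_t$ be a solution with $\Phi_0=0$ and $\|\Phi_t\|\le C_0$. Let $m_N(t)$ be its norm on the vectors of total weight $\le N$. After enlarging $C$,
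$$m_N(t)\le C(1+N)\int_0^tm_{N+M}(s)\,ds .$$
Iterating $k$ times gives
$$m_N(t)\le C_0\frac{(Ct)^k}{k!}\prod_{j=0}^{k-1}(1+N+jM).$$
For $t<1/(CM)$ this tends to $0$ as $k\to\infty$, for every $N$. Finitely many such steps cover $[0,1]$. ∎

### 6.2 States on non-constant loops

Let $\gamma$ be a loop. Consider collared annuli from $\gamma$ to $\gamma$ whose map is homotopic, relative to the boundary, to $\gamma\circ p$ for some map $p$ to $S^1$ inverting both boundary parametrisations. Allow finitely many discs to be removed where the map is constant, with finite vectors inserted at the new inputs or paired with the new outputs.

Let $\mathfrak A_\gamma$ be the span of the identity and of the resulting operators on $\mathcal H_\gamma$. It is an algebra closed under adjoints. By Definition 3.2, its norm closure contains these amplitudes with a current inserted at any interior point.

**Lemma 6.2.** *Let $A$ be a round collared annulus from a constant loop $x$ to $\gamma$. Then $\mathfrak A_\gamma E(A)\mathcal H_x$ spans a dense subspace of $\mathcal H_\gamma$.*

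*Proof.* Let $\Pi$ be the projection onto the orthogonal complement. It commutes with $\mathfrak A_\gamma$, and $\Pi E(A)=0$.

Let $C$ be the round annulus from $\gamma$ to $\gamma$ formed by $\overline A$, then a constant annulus, then $A$. Its map $\varphi_0$ is homotopic to the cylinder map $z\mapsto\gamma(z/|z|)$, relative to collars of the two ends. Choose a point in the constant part and a small $\varepsilon$. Precompose the homotopy with the collapse of Definition 3.2, and remove the corresponding disc. Call the resulting surface $C^\circ$ and the resulting family $\varphi_t$. Put
$$\Phi_t(a)=\mathrm{Tr}\big(\Pi\,E(C^\circ,\varphi_t)(a)\big),$$
where $a$ is inserted at the removed disc. These functionals are uniformly bounded. Also $\Phi_0=0$, because $\Pi E(A)=0$.

We claim that $\Phi_t$ satisfies (5) for the torus obtained by joining the ends of $C$. Define current insertions on this torus by the same trace. Any circle parallel to the seam and within the collars can serve as the cut. Indeed, two such circles divide the torus into two annuli whose amplitudes, with or without a current inserted, commute with $\Pi$. By cyclicity, the two traces agree.

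The insertions are therefore defined on the whole torus, minus the disc. Propositions 2.2, 4.2 and 4.3 hold for them: after splitting off a thin cylinder, the trace is a bounded functional on Hilbert–Schmidt operators. The derivation of (5) used only these propositions and (A2), so the claim follows.

Lemma 6.1 now gives $\Phi_1(\Omega)=0$. Let $\varepsilon\to0$. By Lemma 3.1(i), the product of $\Pi$ with the amplitude of the cylinder has trace zero. That amplitude is a non-zero multiple of $K^*K$, where $K$ is the amplitude of the cylinder of half the length. Hence $K\Pi=0$, and $\Pi=0$ by non-degeneracy. ∎

### 6.3 The Main Theorem

**Theorem 6.3.** *Let $X$ be simply connected. Let $E$ and $E'$ be elliptic objects with the same anomaly, and suppose given an isomorphism between their bundles of conformal field theories with connection. Then there is a unique pair $(g,\mathcal G)$, with $\mathcal G$ taken up to equivalence, such that this isomorphism extends to an isomorphism $E\otimes\sigma(g,\mathcal G)\cong E'$.*

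*Proof.* Use the given isomorphism to identify the two bundles. We tensor $E$ with sigma-model actions until it agrees with $E'$.

*Step 1: the local terms.* After tensoring with a suitable $\sigma(g,1)$, the symmetric tensors of $E$ and $E'$ agree. By Theorem 5.3 the two objects have the same $F^\pm$, so $H'-H$ is closed.

Represent an element of $\pi_3(X,x)$ by a homotopy of spheres with one cap, starting and ending at the constant map, with the cap fixed at $x$. By (4), the two families
$$\Phi'_t\qquad\text{and}\qquad\exp\Big(2\pi i\int_{[0,t]\times S^2}\varphi^*(H'-H)\Big)\Phi_t$$
satisfy the same equation (5). They agree at $t=0$, so they agree at $t=1$. There $\Phi_1$ and $\Phi_1'$ are both the vacuum, so the integral is an integer.

The Hurewicz map $\pi_3(X)\to H_3(X)$ is onto, so $H'-H$ has integer periods. Tensor $E$ with a gerbe having this curvature. From now on, $E$ and $E'$ have the same equation (5). By Lemma 6.1, their amplitudes agree on every null-homotopic capped $X$-surface.

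*Step 2: comparing Hilbert spaces.* Let $A$ be a round collared annulus from a constant loop to $\gamma$. For $M\in\mathfrak A_\gamma$, given as a combination of annuli, let $M'$ be the same combination evaluated in $E'$.

For finite $a_1,a_2$, the inner product $\langle M_1E(A)a_1,M_2E(A)a_2\rangle$ is a combination of amplitudes of capped spheres. Up to homotopy, their maps factor through the disc obtained by capping $A$, so they are null-homotopic. The inner product is therefore the same in $E'$. By Lemma 6.2, the rule
$$U_A\,ME(A)a=M'E'(A)a$$
defines a unitary map $\mathcal H_\gamma\to\mathcal H'_\gamma$, and $U_AM=M'U_A$.

*Step 3: the flat gerbe.* Let $A$ run from $x$ to $x$, so that it represents a class in $\pi_2(X,x)$. Then $U_A$ commutes with every element of $\mathfrak A_x$ whose map is constant. In particular it commutes with $A_r$. By uniqueness of the vacuum, $U_A\Omega=\zeta\Omega$ for some $\zeta\in U(1)$.

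Now let $M$ be the constant unit disc, with a small off-centre disc removed as its input and a finite vector $b$ inserted at a central disc of radius $r$. Then $M\Omega=A_rb$, and so $U_AA_rb=\zeta A_rb$. Hence $U_A=\zeta$, and
$$E'(A)=\zeta\,E(A).$$

By Lemma 6.2 we have $E(A)\ne0$, so this equation determines $\zeta$. The number $\zeta$ is multiplicative under composition of annuli and equals $1$ for constant annuli. It is homotopy invariant by Lemma 6.1. So it defines a character of $\pi_2(X)=H_2(X)$. Tensor $E$ with the corresponding flat gerbe. Then $E'(A)=E(A)$ for all such $A$.

*Step 4: the isomorphism.* Since $X$ is simply connected, every capped $X$-surface is homotopic to one whose map equals $x$ outside a round annulus in a coordinate disc. By Step 3, sewing and Lemma 6.1, the objects $E$ and $E'$ now agree on all capped $X$-surfaces. By Lemma 3.1(i), the amplitude of a closed connected $X$-surface is a limit of capped amplitudes. So they agree on closed $X$-surfaces too.

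For each loop $\gamma$ choose an annulus $A$ as in Step 2, taking a constant annulus if $\gamma$ is constant. Put $U_\gamma=U_A$. For constant $\gamma$ this is the identity.

Consider a connected collared $X$-surface with non-empty boundary. Its matrix elements between vectors of the form $ME(A)a$ are combinations of capped amplitudes, so they are the same in $E$ and $E'$. These vectors span dense subspaces. Hence the maps $U_\gamma$ intertwine the amplitudes.

*Uniqueness.* Suppose that $E\otimes\sigma(g,\mathcal G)\cong E$ by an isomorphism which is the identity on constant loops. The tensors of Theorem 5.3 are determined by the amplitudes of spheres, so $g=0$ and $\mathcal G$ is flat. The annuli of Step 3 have non-zero amplitude, so the holonomy of $\mathcal G$ is trivial on $\pi_2(X)=H_2(X)$. Thus $\mathcal G$ is trivial. ∎

**Theorem 6.4.** *Let $X$ be simply connected and let $T$ be a conformal field theory with $V^+=V^-=0$. Then $(g,\mathcal G)\mapsto T\otimes\sigma(g,\mathcal G)$ is a bijection onto the isomorphism classes of elliptic objects with fibre isomorphic to $T$.*

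*Proof.* By Theorem 5.3 the connection of such an object is flat. Parallel transport therefore identifies its bundle of conformal field theories with that of the constant object $T$. Theorem 6.3 gives surjectivity.

The amplitudes of spheres in $T\otimes\sigma(g,\mathcal G)$ determine $g$, the curvature of $\mathcal G$, and the holonomy of $\mathcal G$ on spheres. Since $\pi_2(X)=H_2(X)$, this gives injectivity. ∎

Taking $T$ to be the trivial theory gives the conformal counterpart, for simply connected $X$, of the main theorem of [BTW].

## A Appendix: Currents

We recall the standard properties of currents in a unitary conformal field theory with discrete spectrum and a unique vacuum. They concern constant maps only. See [Se2, Ga] for the passage from amplitudes to fields, and [GW, CKLW] for energy bounds. We state them for $V^+$; the statements for $V^-$ are the conjugate ones.

**(A1)** Let $u\in V^+$. Remove a small coordinate disc of radius $r$ about $z$ and insert $u/r$. The result $J_z(u)$ is independent of $r$, and $J_z(u)\,dz$ is a holomorphic one-form independent of the coordinate. This holds because unitarity forces $u$ to be primary and to be killed by $\bar L_{-1}$.

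**(A2)** In a round collar, the insertion acts on finite vectors by $\sum_nu_nz^{-n-1}$. The *mode* $u_n$ lowers $L_0$ by $n$ and preserves $\bar L_0$. We have $u_{-1}\Omega=u$, and $u_n\Omega=0$ for $n\ge0$.

**(A3)** On the sphere the one-point function of a current vanishes. The two-point function of $u,u'\in V^+$ is $(u,u')/(z-w)^2$, where $u_1u'=(u,u')\Omega$. This bilinear form is symmetric and non-degenerate. The two-point function of an element of $V^+$ with an element of $V^-$ vanishes.

**(A4)** The modes form a unitary representation of an affine Lie algebra. There is a constant $C$ such that, for every vector $a$ with weights at most $N$,
$$\|u_na\|\le C\,(1+|n|)(1+N)\,\|u\|\,\|a\|.$$
For $n\ge0$ this holds because the Sugawara operator is bounded above by $L_0$. For $n<0$ it then follows from the commutation relations.

## References

[BE] D. Berwick-Evans, Elliptic cohomology and quantum field theory, arXiv:2408.07693.

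[BP] D. Berwick-Evans and D. Pavlov, Smooth one-dimensional topological field theories are vector bundles with connection, Algebr. Geom. Topol. 23 (2023).

[Br] J.-L. Brylinski, *Loop spaces, characteristic classes and geometric quantization*, Birkhäuser, 1993.

[BW] S. Bunk and K. Waldorf, Smooth functorial field theories from B-fields and D-branes, arXiv:1911.09990.

[Bu] U. Bunke, String structures and trivialisations of a Pfaffian line bundle, Comm. Math. Phys. 307 (2011).

[BTW] U. Bunke, P. Turner and S. Willerton, Gerbes and homotopy quantum field theories, Algebr. Geom. Topol. 4 (2004), 407–437.

[CKLW] S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator algebras to conformal nets and back, Mem. Amer. Math. Soc. 254 (2018).

[Ch] P. Cheung, Supersymmetric field theories and cohomology, arXiv:0811.2267.

[Ga] K. Gawędzki, Lectures on conformal field theory, in *Quantum fields and strings: a course for mathematicians*, Vol. 2, Amer. Math. Soc., 1999.

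[GHKSST] J. Gomis, P.-S. Hsin, Z. Komargodski, A. Schwimmer, N. Seiberg and S. Theisen, Anomalies, conformal manifolds, and spheres, arXiv:1509.08511.

[GW] R. Goodman and N. Wallach, Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle, J. Reine Angew. Math. 347 (1984).

[Gr] M. Grüter, Conformally invariant variational integrals and the removability of isolated singularities, Manuscripta Math. 47 (1984).

[HW] C. Hull and E. Witten, Supersymmetric sigma models and the heterotic string, Phys. Lett. B 160 (1985).

[KM] A. Kriegl and P. Michor, *The convenient setting of global analysis*, Amer. Math. Soc., 1997.

[Os] H. Osborn, Weyl consistency conditions and a local renormalisation group equation for general renormalisable field theories, Nuclear Phys. B 363 (1991).

[RSZ] K. Ranganathan, H. Sonoda and B. Zwiebach, Connections on the state-space over conformal field theories, arXiv:hep-th/9304053.

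[Se1] G. Segal, Elliptic cohomology, Séminaire Bourbaki 695, Astérisque 161–162 (1988), 187–201.

[Se2] G. Segal, The definition of conformal field theory, in *Topology, geometry and quantum field theory*, Cambridge Univ. Press, 2004, 421–577.

[ST1] S. Stolz and P. Teichner, What is an elliptic object?, in *Topology, geometry and quantum field theory*, Cambridge Univ. Press, 2004, 247–343.

[ST2] S. Stolz and P. Teichner, Supersymmetric field theories and generalized cohomology, Proc. Sympos. Pure Math. 83 (2011), 279–340.
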